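\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\mathrm{tr}_N}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[A phase transition for invariant matrix models]{A phase transition for unitarily invariant matrix models along the Ornstein--Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
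We answer a question of Jekel on the Wasserstein distance from a unitarily invariant matrix model to the GUE along the Ornstein--Uhlenbeck flow. For his tuple of $m+1$ variables, which separates the two free entropies, there is a sharp transition at time $\log m$. The distance has order $\sqrt m\,e^{-t/2}$ before that time, and order $\sqrt m\,e^{-2t}$ a bounded time later. The second phase exists for every tuple with matrix models: after an explicit time, the entropy and the Fisher information of every invariant model converge to their non-microstates counterparts.
\end{abstract}
\maketitle

\allowdisplaybreaks

\section{Introduction}

Let $\bX=(X_1,\dots,X_n)$ be a tuple of self-adjoint elements in a tracial $W^*$-probability space $(\mathcal M,\tau)$, and let $\bS$ be a standard semicircular $n$-tuple free from it. The free Ornstein--Uhlenbeck flow
\[
\bX(t)=e^{-t/2}\bX+(1-e^{-t})^{1/2}\bS
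\]
carries $\bX$ to $\bS$. The same formula with a GUE tuple carries a random matrix model of $\bX$ to the GUE. For how long does the matrix flow remember more than the joint distribution of $\bX$? This question underlies the comparison of Voiculescu's microstates free entropy $\chi$ \cite{V2} with his non-microstates free entropy $\chi^*$ \cite{V5}. Biane, Capitaine and Guionnet \cite{BCG} proved $\chi\le\chi^*$, and Dabrowski \cite{Da} and Jekel \cite{J1} proved equality for free Gibbs laws with suitable convex potentials. Recently OpenAI \cite{OAI} found a tuple with $-\infty<\chi<\chi^*$. Jekel \cite{J2} then analyzed a variant of it, namely a small perturbation of $m$ free semicircular elements together with one more that commutes with them. He showed that the Wasserstein distance $d_N(t)$ from any evolved matrix model to the GUE is at least of order $\sqrt m\,e^{-t/2}$, in a range of times ending near $\frac34\log m$, whereas the free Wasserstein distance is $O(me^{-2t})$. He noted that his bound reflects a hidden block structure, which may be hard to detect at large times if the model is unitarily invariant, and he asked whether $d_N(t)$ undergoes a phase transition \cite[\S1.3]{J2}.

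We show that it does, for every invariant model, and we locate the transition. If $\varepsilon>0$ is fixed and $m$ is large, then in the limit $N\to\infty$
\begin{equation}\label{Eq-intro1}
\begin{aligned}
d_N(t)&\asymp \sqrt m\,e^{-t/2} &&\text{for } t\le\log m-\varepsilon,\\
d_N(t)&\lesssim m^{1/4}e^{-t/2} &&\text{for } t\ge\log m+\varepsilon,\\
d_N(t)&\asymp \sqrt m\,e^{-2t} &&\text{for } t\ge\log m+C,
\end{aligned}
\end{equation}
where $C$ is universal (Theorem \ref{T-main}). Thus the distance falls from order $1$ to $o(1)$ as $t$ crosses $\log m$, and to order $m^{-3/2}$ within a bounded time.

The last line of \eqref{Eq-intro1} comes from a general fact (Theorem \ref{T-crit}). Take any unitarily invariant model of any tuple, for instance one supported on a single unitary orbit, and suppose that $\Vert\sum_j (X_j^{(N)})^2\Vert_\infty\le\sigma^2$. As soon as $e^t\ge1+(150\sigma)^2$, its entropy and Fisher information converge to the non-microstates quantities of $\bX(t)$. In particular, for every $\bX$ that has microstates,
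\begin{equation}\label{Eq-intro2}
\chi(\bX+\sqrt s\,\bS)=\chi^*(\bX+\sqrt s\,\bS)\qquad\text{if } s>150^2\Big\Vert\sum_jX_j^2\Big\Vert_\infty,
\end{equation}
and the limit superior in the definition of $\chi$ may be replaced here by a limit inferior. No potential is involved and the constant does not depend on $n$. We do not know the behavior inside the critical window, nor whether the last line of \eqref{Eq-intro1} already holds from time $\log m+\varepsilon$ on.

We split an invariant model into unitary orbits and estimate uniformly in the orbit, as in the treatment of orbital free entropy in \cite{Ue}. On one orbit, the conditional law of the hidden unitary given the evolved matrices is a unitary matrix model. Such models were studied at small coupling by Collins, Guionnet and Maurel-Segala \cite{CGM}, and Langevin dynamics is a standard tool for convex matrix models \cite{GS,J1}. The usual convexity criterion would need a time about $2\log m$ in Jekel's example. Our main observation is that the HWI argument of Otto and Villani \cite{OV} only needs a bound at one end of each geodesic, and that this bound holds at the hidden unitary itself. The exact location $\log m$ is found with two methods from spiked random matrix models, the second moment method (see \cite{PWBM}) and an outlier of Baik--Ben~Arous--P\'ech\'e type \cite{BBP}. For the former we use a sharp sub-Gaussian bound for Haar unitaries, derived in the Appendix from a theorem of O'Donnell and Wright.

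We write $M_N$ and $M_N^{\rm sa}$ for the $N\times N$ matrices and the self-adjoint ones, $\Tr$ for the trace and $\tr=N^{-1}\Tr$. The norms $\Vert\cdot\Vert_p$ are taken with respect to $\tr$ or $\tau$, and $\Vert\cdot\Vert_\infty$ is the operator norm. Boldface letters are tuples, with $\langle\bA,\bB\rangle=\sum_j\tr(A_j^*B_j)$ and $\Vert\bA\Vert_2^2=\langle\bA,\bA\rangle$. The GUE tuple $\bS^{(N)}$ has law $\gamma_N$, with density proportional to $\exp(-N^2\Vert\bA\Vert_2^2/2)$, and is independent of all other random objects. Relative entropy is $D(\cdot\Vert\cdot)$, and $W_2$ is the quadratic Wasserstein distance. For a time $t>0$ we always put
\[
a=e^{-t/2},\qquad b=(1-e^{-t})^{1/2},\qquad \theta=a/b=(e^t-1)^{-1/2}.
\]

\section{Critical Time $t_c$}

\begin{definition}\label{D-model}
A model of $\bX$ of radius $\sigma$ is a sequence of random tuples $\bX^{(N)}\in(M_N^{\rm sa})^n$ such that $\Vert\sum_j(X_j^{(N)})^2\Vert_\infty\le\sigma^2$ almost surely and all mixed moments converge in probability to those of $\bX$. It is invariant if its law is unchanged by simultaneous unitary conjugation. Let $\mu_{N,t}$ be the law of $\bX^{(N)}(t)=a\bX^{(N)}+b\bS^{(N)}$, and let $\boldsymbol\xi(t)$ be the conjugate system of $\bX(t)$. We define
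\begin{align*}
H_N(t)&:=\frac1{N^2}D(\mu_{N,t}\Vert\gamma_N), &
I_N(t)&:=\frac1{N^4}\int\Big\Vert\nabla\log\frac{d\mu_{N,t}}{d\gamma_N}\Big\Vert_2^2\,d\mu_{N,t},\\
H(t)&:=\frac n2\log2\pi+\frac12\Vert\bX(t)\Vert_2^2-\chi^*(\bX(t)), &
I(t)&:=\Vert\bX(t)-\boldsymbol\xi(t)\Vert_2^2,\\
d_N(t)&:=W_2(\mu_{N,t},\gamma_N), &
t_c&:=\inf\{t>0\mid H_N(t)\to H(t)\}.
\end{align*}
\end{definition}

By asymptotic freeness (see \cite[\S5.4]{AGZ}), the moments of $(\bX^{(N)},\bS^{(N)})$ converge in probability to those of $(\bX,\bS)$. The de Bruijn identity and a change of variable in the definition of $\chi^*$ give
\begin{equation}\label{Eq-dB}
H_N(t)=\frac12\int_t^\infty I_N(u)\,du,\qquad H(t)=\frac12\int_t^\infty I(u)\,du.
\end{equation}
For every $\delta>0$ we also have
\begin{equation}\label{Eq-Tal}
2(e^\delta-1)H_N(t+\delta)\le d_N(t)^2\le 2H_N(t).
\end{equation}
The second inequality is Talagrand's \cite{Ta}. For the first, take an optimal coupling of $\mu_{N,t}$ and $\gamma_N$, run the flow for time $\delta$, and use the joint convexity of relative entropy together with its value for two Gaussians of equal covariance.

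The next proposition explains the name of $t_c$. Its first part is the inequality behind $\chi\le\chi^*$, see \cite{JP}.

\begin{proposition}\label{P-single} Put
\[
e_N(t):=\E\big\Vert\bX^{(N)}-\E[\bX^{(N)}\mid\bX^{(N)}(t)]\big\Vert_2^2,\qquad e(t):=\Vert\bX-E_{W^*(\bX(t))}(\bX)\Vert_2^2 .
\]
For every model we have{\rm:}
\begin{itemize}
\item[(1)] $I_N(t)-I(t)=a^2b^{-4}(e(t)-e_N(t))+o(1)$ and $\limsup_Ne_N(t)\le e(t)$.
\item[(2)] If $t>t_c$, then $H_N(t)\to H(t)$ and $I_N\to I$ in $L^1(t,\infty)$.
\item[(3)] If $0<t<t_c$, then $\limsup_NH_N(t)>H(t)$.
\end{itemize}
\end{proposition}
\begin{proof}
Differentiating the Gaussian convolution gives
\[
\frac1{N^2}\nabla\log\frac{d\mu_{N,t}}{d\gamma_N}(\by)=\frac a{b^2}\big(\E[\bX^{(N)}\mid\bX^{(N)}(t)=\by]-a\by\big).
\]
Hence $I_N(t)=a^2b^{-4}(\E\Vert\bX^{(N)}-a\bX^{(N)}(t)\Vert_2^2-e_N(t))$. Since $\boldsymbol\xi(t)=b^{-1}E_{W^*(\bX(t))}(\bS)$ by \cite[Corollary 3.9]{V5}, we likewise have $I(t)=a^2b^{-4}(\Vert\bX-a\bX(t)\Vert_2^2-e(t))$. For every tuple $p$ of polynomials,
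\[
e_N(t)\le\E\Vert\bX^{(N)}-p(\bX^{(N)}(t))\Vert_2^2\longrightarrow\Vert\bX-p(\bX(t))\Vert_2^2 .
\]
This proves (1). The same formulas show that $I_N(t),I(t)\le\theta^2(\sigma^2+n)$. By (1) and dominated convergence, $\int_t^\infty(I-I_N)_+\to0$. Thus $H_N(t)-H(t)=\frac12\int_t^\infty|I_N-I|+o(1)$ by \eqref{Eq-dB}, which gives (2) and (3).
\end{proof}

To bound $t_c$ we must show that the best estimate of $\bX^{(N)}$ is nearly a polynomial in $\bX^{(N)}(t)$. We need three lemmas. The moment comparison in the first goes back to Haagerup and Thorbj{\o}rnsen \cite{HT} and Buchholz \cite{Bu}.

\begin{lemma}\label{L-norm}
Let $\delta>0$. Uniformly over deterministic $\bA\in(M_N^{\rm sa})^n$ with $\Vert\sum_jA_j^2\Vert_\infty\le\sigma^2$, the following hold with probability tending to one{\rm:}
\begin{itemize}
\item[(1)] The operator $V\mapsto\sum_jS_j^{(N)}VA_j$ on $(M_N,\Vert\cdot\Vert_2)$ has norm at most $(2+\delta)\sigma$.
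\item[(2)] $\Vert\sum_jS_j^{(N)}A_j\Vert_\infty\le3\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The operator is $T=\sum_jS_j^{(N)}\otimes B_j$, where $B_j$ is the transpose of $A_j$. By Wick's formula,
\[
\E\,(\tr\otimes\tr)(T^{2p})=\sum_\pi N^{-2g(\pi)}\sum_{j\sim\pi}\tr(B_{j_1}\cdots B_{j_{2p}}).
\]
Here $\pi$ runs over the pairings of $2p$ points, $g(\pi)$ is the genus, and the inner sum is over indices that are constant on pairs. The operator $\sum_{j\sim\pi}B_{j_1}\cdots B_{j_{2p}}$ is a product of $2p$ amplifications of the row or the column formed by the $B_j$, each of norm at most $\sigma$. So the left-hand side is at most $\sigma^{2p}\E\,\tr((S_1^{(N)})^{2p})$. By the Harer--Zagier recursion \cite[\S3.3]{AGZ} this is $O((2\sigma)^{2p})$ for $p=\lceil\log^2N\rceil$. Markov's inequality gives $\mathbb P(\Vert T\Vert>(2+\delta)\sigma)=O(N^2(1+\delta/2)^{-2p})$, which tends to zero.

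(2) Write $S_j^{(N)}=(G_j+G_j^*)/\sqrt2$ with independent Ginibre matrices. Both $\sum_jG_jA_j$ and $\sum_jG_j^*A_j$ are distributed as $G_1(\sum_jA_j^2)^{1/2}$, and $\Vert G_1\Vert_\infty\to2$ in probability.
\end{proof}

We give $\mathrm{SU}(N)$ the bi-invariant metric in which $iHU$ has length $\Vert H\Vert_2$. Its Ricci curvature is then $N^2/2$, see \cite[Appendix F]{AGZ}. Let $dU$ be Haar measure and $\mathrm{Ent}(\nu)=D(\nu\Vert dU)$. We use the following consequence of displacement convexity \cite[Theorem 23.14]{Vi}. If $\nu=\rho\,dU$ and $\pi$ have smooth positive densities, and $U\mapsto\exp_U\zeta(U)$ is the optimal transport from $\nu$ to $\pi$, then
\begin{equation}\label{Eq-tangent}
\mathrm{Ent}(\pi)\ge\mathrm{Ent}(\nu)+\int\langle\nabla\log\rho,\zeta\rangle\,d\nu+\frac{N^2}4W_2(\nu,\pi)^2 .
\end{equation}

\begin{lemma}\label{L-HWI}
Let $T$ be a self-adjoint operator on $(M_N,\Vert\cdot\Vert_2)$ with $\Vert T\Vert\le1/48$. Put $f(U)=\langle U,TU\rangle$, let $\pi$ be the probability measure on $\mathrm{SU}(N)$ proportional to $e^{N^2f}dU$, and put $\mathcal B=\{U\mid\Vert T(U)\Vert_\infty>1/48\}$. For every probability measure $\nu$ with smooth positive density,
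\[
W_2(\nu,\pi)^2\le64J(\nu)+\pi(\mathcal B),\qquad\text{where }J(\nu):=\frac1{N^4}\int\Big\Vert\nabla\log\frac{d\nu}{d\pi}\Big\Vert_2^2d\nu .
\]
\end{lemma}
\begin{proof}
Write $\epsilon=1/48$. Let $U=e^{iH}U'$ and $R=e^{iH}-1-iH$. Then $\Vert U-U'\Vert_2\le\Vert H\Vert_2$, $\Vert R\Vert_1\le\Vert H\Vert_2^2/2$ and $\Vert R\Vert_2\le2\Vert H\Vert_2$. Since $f$ is quadratic,
\[
r:=f(U)-f(U')-df_{U'}(iHU')=2\,\mathrm{Re}\langle TU',RU'\rangle+\langle U-U',T(U-U')\rangle .
\]
If $U\notin\mathcal B$, we write $TU'=TU+T(U'-U)$ and obtain
\[
|r|\le2\epsilon\Vert R\Vert_1+2\epsilon\Vert H\Vert_2\Vert R\Vert_2+\epsilon\Vert H\Vert_2^2\le6\epsilon\Vert H\Vert_2^2 .
\]
Nothing is required of $U'$ here. For arbitrary $U$ we have $|r|\le4\epsilon\Vert H\Vert_2+\epsilon\Vert H\Vert_2^2\le2\epsilon+3\epsilon\Vert H\Vert_2^2$. Hence always
\begin{equation}\label{Eq-rem}
|r|\le\tfrac18\Vert H\Vert_2^2+\tfrac1{24}1_{\mathcal B}(U).
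\end{equation}
The functional $F(\nu)=N^{-2}\mathrm{Ent}(\nu)-\int f\,d\nu$ is minimized by $\pi$. Integrate \eqref{Eq-rem} along the optimal transport, with $U'$ distributed as $\nu$ and $U$ as $\pi$, and combine it with \eqref{Eq-tangent}. The first order terms add up to $N^{-2}\int\langle\nabla\log(d\nu/d\pi),\zeta\rangle d\nu$. With $W=W_2(\nu,\pi)$, the Cauchy--Schwarz inequality gives
\[
0\ge F(\pi)-F(\nu)\ge-W\sqrt{J(\nu)}+\tfrac18W^2-\tfrac1{24}\pi(\mathcal B).
\]
Now use $W\sqrt J\le W^2/16+4J$.
\end{proof}

For $\bA,\by\in(M_N^{\rm sa})^n$ we apply this to
\begin{equation}\label{Eq-T}
TV:=\theta\sum_jy_jVA_j,\qquad f(U)=\theta\langle\by,U\bA U^*\rangle .
\end{equation}
Let $\nu_s$ be the law at time $s$ of the diffusion on $\mathrm{SU}(N)$ with generator $N^{-2}\Delta+\nabla f\cdot\nabla$, started from Haar measure. This diffusion is reversible for $\pi$.

\begin{lemma}\label{L-poly}
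Given $n,\sigma,\theta,L$ and $\delta>0$, there is a set $\mathcal P$ of $n$-tuples of polynomials, with bounded degrees and coefficients, that has the following property. If $N$ is large, $s\le L$, $\Vert A_j\Vert_\infty\le\sigma$ and $\Vert y_j\Vert_\infty\le4$ for all $j$, then
\[
\inf_{p\in\mathcal P}\Big\Vert\int U\bA U^*\,d\nu_s(U)-p(\by)\Big\Vert_2\le\delta .
\]
\end{lemma}
\begin{proof}
One computes $\nabla f(U)=\theta\sum_j[y_j,UA_jU^*]\,U$. Let $V_s$ be the Brownian motion on $\mathrm{SU}(N)$ with generator $N^{-2}\Delta$, with increments acting on the left and $V_0=1$. Let $Q_0$ be an independent Haar element, and solve the ordinary differential equation
\[
\dot Q_s=\theta\sum_j[V_s^*y_jV_s,\,Q_sA_jQ_s^*]\,Q_s .
\]
Then $U_s=V_sQ_s$ is our diffusion. We have $U_s\bA U_s^*=V_s\bC_sV_s^*$, where $\bC_s=Q_s\bA Q_s^*$ solves
\[
\dot\bC_s=\Phi(s,\bC_s),\qquad\Phi(s,\bC)_k=\theta\sum_j\big[[V_s^*y_jV_s,C_j],C_k\big].
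\]
The entries of $\bC_s$ have operator norm at most $\sigma$. On tuples whose entries have norm at most $\sigma+1$, the map $\Phi(s,\cdot)$ is bounded and Lipschitz in operator norm, uniformly in $s$, $N$ and the Brownian path. Consider the Euler scheme
\[
\bC^0=\bC_0,\qquad\bC^{l+1}=\bC^l+\int_{ls/q}^{(l+1)s/q}\Phi(r,\bC^l)\,dr\qquad(0\le l<q).
\]
By Gronwall's inequality, $\Vert\bC^q-\bC_s\Vert_2\le\delta$ for some $q$ depending only on $n,\sigma,\theta,L,\delta$. Each entry of $V_s\bC^qV_s^*$ is a linear combination of time integrals of words in $\by$, $\bC_0$ and the $V_r^{\pm1}$. The number of terms, their coefficients and the lengths of the words are bounded independently of $N$.

The joint law of $\bC_0$ and $(V_r)_r$ is invariant under unitary conjugation. So in computing the expectation of such a word we may conjugate these matrices by an independent Haar unitary $W$ and integrate over $W$ first. It remains to consider
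\[
M=\int w_0Wz_1W^*w_1\cdots Wz_kW^*w_k\,dW,
\]
where the $w_i$ are words in $\by$ and the $z_i$ have bounded norms. For any matrix $c$, the Weingarten formula \cite{CS} gives
\[
\tr(cM)=\frac1N\sum_{\alpha,\beta\in S_k}\mathrm{Wg}_N(\alpha^{-1}\beta)\,\Tr_\alpha(z_1,\dots,z_k)\,\Tr_{\beta^{-1}\gamma}(w_1,\dots,w_{k-1},w_kcw_0).
\]
Here $\gamma=(1\,2\cdots k)$, $\Tr_\alpha$ is the product of traces along the cycles of $\alpha$, and $\mathrm{Wg}_N(\alpha)=O(N^{-k-|\alpha|})$, where $|\alpha|$ is $k$ minus the number of cycles. Each term is therefore $\tr(c\,w)$ for a word $w$ in $\by$ of bounded length, times a scalar that does not depend on $c$ and has order
\[
N^{k-1-|\alpha|-|\alpha^{-1}\beta|-|\beta^{-1}\gamma|}\le1 .
\]
Thus $M$ is a polynomial in $\by$ with bounded degree and coefficients. These bounds survive the remaining integrations.
\end{proof}

\begin{theorem}\label{T-crit} {\rm(The critical time is finite)} For every invariant model of radius $\sigma$ and every $t$ with $e^t\ge1+(150\sigma)^2$, we have $I_N(t)\to I(t)$ and $H_N(t)\to H(t)$. In particular, $t_c\le\log(1+(150\sigma)^2)$.
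\end{theorem}
\begin{proof}
The hypothesis says that $\theta\sigma\le1/150$, and it also holds at all later times. By Proposition \ref{P-single} (1), \eqref{Eq-dB} and dominated convergence, it suffices to show $\liminf_Ne_N(t)\ge e(t)$.

By invariance we may write $\bX^{(N)}=U_0\bA U_0^*$, where $\bA$ is distributed as $\bX^{(N)}$ and $U_0$ is an independent Haar element of $\mathrm{SU}(N)$. Put $\by=b^{-1}\bX^{(N)}(t)=\theta\bX^{(N)}+\bS^{(N)}$. By Bayes' formula, the conditional law of $U_0$ given $(\bA,\by)$ is the measure $\pi$ associated with \eqref{Eq-T}. Hence $\widehat\bX:=\int U\bA U^*d\pi(U)$ is the conditional expectation of $\bX^{(N)}$ given $(\bA,\by)$, and
\begin{equation}\label{Eq-more}
e_N(t)\ge\E\Vert\bX^{(N)}-\widehat\bX\Vert_2^2 .
\end{equation}

The operator $V\mapsto\sum_jX_j^{(N)}VA_j$ has norm at most $\sigma^2$ by the Cauchy--Schwarz inequality. Moreover
\[
T(U_0)=\Big(\theta^2\sum_j(X_j^{(N)})^2+\theta\sum_jS_j^{(N)}X_j^{(N)}\Big)U_0 .
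\]
We apply Lemma \ref{L-norm} conditionally on $(\bA,U_0)$. With probability tending to one, $\Vert T\Vert$ and $\Vert T(U_0)\Vert_\infty$ are both at most $\theta^2\sigma^2+3\theta\sigma<1/48$, and $\Vert y_j\Vert_\infty\le4$ for all $j$. In particular,
\[
\E\,\pi(\mathcal B)=\mathbb P(U_0\in\mathcal B)\longrightarrow0 .
\]

Fix $L,\delta>0$, and suppose that $\Vert T\Vert\le1/48$ and $\Vert y_j\Vert_\infty\le4$ for all $j$. We have $\frac d{ds}N^{-2}D(\nu_s\Vert\pi)=-J(\nu_s)$ and $N^{-2}D(\nu_0\Vert\pi)\le2\max|f|\le1/24$. So $J(\nu_s)\le1/(24L)$ for some $s\le L$. The map $U\mapsto U\bA U^*$ is $2\sigma$-Lipschitz. Lemmas \ref{L-HWI} and \ref{L-poly} therefore give
\[
\Vert\bX^{(N)}-\widehat\bX\Vert_2\ge\inf_{p\in\mathcal P}\Vert\bX^{(N)}-p(\by)\Vert_2-\delta-2\sigma\big(3/L+\pi(\mathcal B)\big)^{1/2}.
\]
Only finitely many moments enter the infimum, with bounded coefficients. So it converges in probability to $\inf_{p\in\mathcal P}\Vert\bX-p(b^{-1}\bX(t))\Vert_2\ge e(t)^{1/2}$. By \eqref{Eq-more},
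\[
\liminf_Ne_N(t)^{1/2}\ge e(t)^{1/2}-\delta-2\sigma\sqrt{3/L}.
\]
Let $\delta\to0$ and $L\to\infty$.
\end{proof}

\begin{remark}\label{R-cut} {\rm
The radius can be reduced without affecting $d_N$. Let $\sigma^2>\Vert\sum_jX_j^2\Vert_\infty$, and let $P$ be the spectral projection of $\sum_j(X_j^{(N)})^2$ for $[0,\sigma^2]$. Then $\tr(P)\to1$ in probability. So $P\bX^{(N)}P$ is a model of radius $\sigma$, it is invariant if $\bX^{(N)}$ is, and $\E\Vert\bX^{(N)}-P\bX^{(N)}P\Vert_2^2\to0$. This replacement changes $d_N(t)$ by $o(1)$.}
\end{remark}

Let $\underline\chi$ denote free entropy defined with the limit inferior over $N$.

\begin{corollary}\label{C-unif}
If $\bX$ has microstates and $s>150^2\Vert\sum_jX_j^2\Vert_\infty$, then
\[
\underline\chi(\bX+\sqrt s\,\bS)=\chi(\bX+\sqrt s\,\bS)=\chi^*(\bX+\sqrt s\,\bS).
\]
\end{corollary}
\begin{proof}
Direct sums, padded with zeros, give bounded microstates in all large dimensions. Conjugate them by a Haar unitary and apply Remark \ref{R-cut}. This gives an invariant model of radius $\sigma=\sqrt s/150$. Put $t=\log(1+s)$. All three entropies scale in the same way, so it suffices to treat $\bX(t)=a(\bX+\sqrt s\,\bS)$.

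Let $\Gamma=\Gamma_{\sigma+3}(\bX(t);N,k,\delta)$ be a microstate space with $k\ge2$. Then $\mu_{N,t}(\Gamma)\to1$, and
\[
D(\mu_{N,t}\Vert\gamma_N)\ge-\mu_{N,t}(\Gamma)\log\gamma_N(\Gamma)-\log2 .
\]
Theorem \ref{T-crit} gives $\liminf_NN^{-2}\log\gamma_N(\Gamma)\ge-H(t)$. On $\Gamma$ the Lebesgue density of $\gamma_N$ is at most $(N/2\pi)^{nN^2/2}\exp(-N^2(\Vert\bX(t)\Vert_2^2-n\delta)/2)$. Hence
\[
\underline\chi(\bX(t))\ge\frac n2\log2\pi+\frac12\Vert\bX(t)\Vert_2^2-H(t)=\chi^*(\bX(t)).
\]
Finally $\underline\chi\le\chi\le\chi^*$ by \cite{BCG}.
\end{proof}

\section{Spectral Threshold $\theta\sigma=1$}

The constant $150$ cannot locate a transition exactly. The two propositions of this section do so when there are many variables. The first applies to all tuples.

\begin{proposition}\label{P-below} {\rm(Below the threshold)} For an invariant model of $\bX$ of radius $\sigma$ and a time $t$ with $\theta\sigma<1$,
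\[
\limsup_Nd_N(t)\le\Big(\frac{2\theta^2\Sigma}{1-\theta^2\sigma^2}\Big)^{1/2}+\sqrt n\,e^{-t},\qquad\text{where }\Sigma:=\Big(\sum_{j,k}\tau(X_jX_k)^2\Big)^{1/2}.
\]
\end{proposition}
\begin{proof}
Fix $\bA$ with $\Vert\sum_jA_j^2\Vert_\infty\le\sigma^2$, let $U$ be a Haar unitary, and let $\mu_\bA$ be the law of $\theta U\bA U^*+\bS^{(N)}$. Define $TV=\theta^2\sum_jA_jVA_j$, so that $\Vert T\Vert\le\theta^2\sigma^2<1$. Jensen's inequality and a Gaussian integration give
\[
e^{D(\mu_\bA\Vert\gamma_N)}\le\int\Big(\frac{d\mu_\bA}{d\gamma_N}\Big)^2d\gamma_N=\E\,e^{N^2\langle U,TU\rangle}\le\E\,e^{N^2\langle U,T_+U\rangle},
\]
where $T_+$ is the positive part of $T$. Let $g$ be a circularly symmetric Gaussian element of $M_N$, independent of $U$, with $\E|\langle g,V\rangle|^2=N^{-2}\langle V,T_+V\rangle$. By inequality \eqref{Eq-subG} of the Appendix,
\[
\E\,e^{N^2\langle U,T_+U\rangle}=\E\,e^{2N^2\mathrm{Re}\langle g,U\rangle}\le\E\,e^{N^2\Vert g\Vert_2^2}=\det(1-T_+)^{-1}\le\exp\Big(\frac{\Tr\,T_+}{1-\theta^2\sigma^2}\Big).
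\]
As $T$ acts on a space of dimension $N^2$,
\[
\Tr\,T_+\le N(\Tr\,T^2)^{1/2}=N^2\theta^2\Big(\sum_{j,k}\tr(A_jA_k)^2\Big)^{1/2}.
\]
The law of $\theta\bX^{(N)}+\bS^{(N)}$ is a mixture of the $\mu_\bA$. By convexity of relative entropy and Talagrand's inequality, its squared distance from $\gamma_N$ is at most $2\theta^2\Sigma/(1-\theta^2\sigma^2)+o(1)$. Multiply by $b\le1$, and note that the law of $b\bS^{(N)}$ is within $(1-b)\sqrt n\le\sqrt n\,e^{-t}$ of $\gamma_N$.
\end{proof}

For a standard semicircular $m$-tuple one has $\Vert\sum_jX_j^2\Vert_\infty=(1+\sqrt m)^2$, so the threshold is near $t=\log m$. Before that time, every single orbit stays far from the GUE.

\begin{proposition}\label{P-above} {\rm(Above the threshold)} For each $\varepsilon>0$ there are $c_\varepsilon>0$ and $m_\varepsilon$ with the following property. Let $m\ge m_\varepsilon$, and let $\bA^{(N)}$ be a deterministic model of a standard semicircular $m$-tuple $\bX$ with $\Vert A_j^{(N)}\Vert_\infty\le3$. Then the model $U\bA^{(N)}U^*$, with $U$ a Haar unitary, satisfies
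\[
\liminf_Nd_N(t)\ge c_\varepsilon\sqrt m\,e^{-t/2}\qquad(0<t\le\log m-\varepsilon).
\]
\end{proposition}
\begin{proof}
We first find a test vector in the free limit. Realize $\bX$ and $\bS$ on the full Fock space over orthonormal vectors $e_1,\dots,e_m$ and $f_1,\dots,f_m$, respectively, and identify polynomials with their Fock vectors. Put $v_0=1$ and
\[
v_k=m^{-k/2}\sum_{j_1,\dots,j_k}f_{j_1}\otimes\cdots\otimes f_{j_k}\otimes e_{j_k}\otimes\cdots\otimes e_{j_1}.
\]
These vectors are orthonormal. Bo\.zejko's inequality says that a vector of tensor degree $d$ has operator norm at most $d+1$ times its $2$-norm \cite[Theorem 5.3.4]{BS}, so $\Vert v_k\Vert_\infty\le2k+1$. We claim that
\begin{equation}\label{Eq-Jacobi}
\sum_j\tau(v_l^*S_jv_kX_j)=\sqrt m\,1_{|k-l|=1},\qquad\sum_j\tau(v_l^*X_jv_kX_j)=m\,1_{k=l=0}.
\end{equation}
In the first sum, two creations give $\sqrt m\,v_{k+1}$ and two annihilations give $\sqrt m\,v_{k-1}$. The mixed terms have unequal numbers of $e$'s and $f$'s, so they are orthogonal to every $v_l$. In the second sum, all tensors occurring in $X_jv_kX_j$ with $k\ge1$ begin with $e_j$, and $X_j^2=e_j\otimes e_j+1$. This proves \eqref{Eq-Jacobi}.

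Put $\beta=a\sqrt m$ and $\beta_0=e^{\varepsilon/2}$, so that $\beta_0\le\beta\le\sqrt m$. Take $c_k>0$ proportional to $\beta_0^{-k}$ for $0\le k\le q$, with $\sum_kc_k^2=1$. As $q\to\infty$, the number $\beta_0c_0^2+2\sum_{k<q}c_kc_{k+1}$ tends to $\beta_0+\beta_0^{-1}>2$. Fix $q$ for which it equals $2+\delta$ with $\delta>0$. Put $v=\sum_kc_kv_k$ and $K=1+\sum_k(2k+1)c_k$. The numbers $c_0,\delta,K$ depend only on $\varepsilon$. Since $1-b\le a^2\le\beta/\sqrt m$, \eqref{Eq-Jacobi} gives
\begin{equation}\label{Eq-value}
\begin{aligned}
\frac1{\sqrt m}\sum_j\tau(v^*X_j(t)vX_j)&=\beta c_0^2+2b\sum_{k<q}c_kc_{k+1}\\
&\ge2+\delta+(\beta-\beta_0)c_0^2-\frac{2\beta}{\sqrt m}.
\end{aligned}
\end{equation}

By Remark \ref{R-cut} we may assume that $\bA=\bA^{(N)}$ has radius $2+\sqrt m$. Define
\[
\psi(\by)=\sup\Big\{\frac1{\sqrt m}\sum_j\tr(V^*y_jVA_j)\ \Big|\ \Vert V\Vert_2\le1,\ \Vert V\Vert_\infty\le K\Big\}.
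\]
This function is conjugation invariant and $3K$-Lipschitz. By Lemma \ref{L-norm} (1), $\psi(\bS^{(N)})\le2+4/\sqrt m+o(1)$ in probability. On the other hand, $\psi(aU\bA U^*+b\bS^{(N)})$ is distributed as $\psi(a\bA+b\bS^{(N)})$. Evaluate the polynomial $v$ at $(\bA,\bS^{(N)})$, remove the singular values above $K$, and scale into the unit ball of $\Vert\cdot\Vert_2$. As $\Vert v\Vert_\infty\le K-1$ and $\Vert v\Vert_2=1$, these corrections are $o(1)$ in $2$-norm, in probability. So $\psi(a\bA+b\bS^{(N)})$ is at least the quantity \eqref{Eq-value} minus $o(1)$, in probability. It follows that
\[
3K\liminf_Nd_N(t)\ge\delta+(\beta-\beta_0)c_0^2-\frac{6\beta}{\sqrt m}\ge\beta\Big(\min\{\delta/\beta_0,c_0^2\}-\frac6{\sqrt m}\Big),
\]
which proves the proposition.
\end{proof}

\section{Wasserstein Distance $d_N(t)$ in Jekel's Example}

We now take the setting of \cite[\S1.2]{J2}, with the commuting variable given the index $0$.

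\begin{definition}\label{D-Jekel}
Let $m\ge2$. Let $X_1,\dots,X_m$ be a standard free semicircular family, and let $X_0$ be a standard semicircular element that is tensor independent of it. Put $\bX=(X_0,\dots,X_m)$, fix $0\le t_0\le(m+1)^{-3}$, and put $\bZ=\bX(t_0)$. Let $\bZ^{(N)}$ be any invariant model of $\bZ$ with $\Vert Z_j^{(N)}\Vert_\infty\le3$. In this section $H_N,H,I,d_N$ and $t_c$ refer to $\bZ^{(N)}$ and $\bZ$.
\end{definition}

The tuple $\bZ(t)$ has the same distribution as $\bY:=\bX(t_0+t)$. Put $\lambda=e^{-t_0-t}$. Each $Y_j$ is standard semicircular, and $Y_1,\dots,Y_m$ are free. The distribution of $\bY$ is unchanged by changing the sign of any one variable. Its free cumulants of order $r\ge3$ are $\lambda^{r/2}$ times those of $\bX$. Hence the moment--cumulant formula \cite{NS} gives, for distinct $j,k\ge1$,
\begin{equation}\label{Eq-moments}
\tau(Y_j^2Y_0^2)=1,\qquad\tau(Y_jY_0Y_jY_0)=\lambda^2,\qquad\tau(Y_jY_0Y_jY_kY_0Y_k)=\lambda^3 .
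\end{equation}
In the last two cases the crossings leave only the partition with one block.

The next lemma uses the cumulant estimate for Fisher information from \cite[Proposition 3.2]{OAI}, see also \cite{J2}. We include its short proof, since we need the exact power of $m$.

\begin{lemma}\label{L-free}
There is a universal constant $C$ such that $H(t)\le Cme^{-4t}$ whenever $e^t\ge C\sqrt m$.
\end{lemma}
\begin{proof}
In this proof $a,b,\theta$ belong to the time $t_0+t$, so that $\bY=a\bX+b\bS$. For a word $w=w_1\cdots w_k$ in the letters $0,\dots,m$ and a monomial $P$, put
\[
\ell_w(P)=\sum_{P=P_0x_{w_1}P_1\cdots x_{w_k}P_k}\tau(P_0(\bY))\cdots\tau(P_k(\bY)),
\]
and extend $\ell_w$ linearly. Let $S_w$ be the Wick product of $S_{w_1},\dots,S_{w_k}$. The $S_w$ are orthonormal, and Wick's rule gives $\tau(S_w^*P(\bY))=b^k\ell_w(P)$. Let $\kappa_w$ denote the free cumulants of $\bX$. In the moment--cumulant formula for $\tau(Y_jP(\bY))$, single out the block containing the first letter. Blocks of size two contribute $\ell_j(P)=\tau(\xi_jP(\bY))$, where $\boldsymbol\xi$ is the conjugate system of $\bY$. So
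\[
\tau((Y_j-\xi_j)P(\bY))=\sum_{|w|\ge2}a^{|w|+1}b^{-|w|}\kappa_{jw}\,\tau(S_w^*P(\bY)).
\]
By Bessel's inequality, $I(t)\le\sum_{r\ge3}\theta^{2r}\sum_{|w|=r}|\kappa_w|^2$.

Let $|w|=r\ge3$. M\"obius inversion over the non-crossing partitions gives $|\kappa_w|\le4^r\cdot4^r\cdot2^r$. If $\kappa_w\ne0$, then $w$ contains the letter $0$, and some non-crossing partition has non-zero moments on all its blocks. Therefore the letter $0$ occurs a positive even number of times, and the other positions have a non-crossing pairing that matches equal letters. So $r$ is even, and there are at most $2^r\cdot2^r\cdot m^{r/2-1}$ such words. Hence
\[
I(t)\le\frac1m\sum_{r\ge4}(2^{12}\theta^2\sqrt m)^r\le2^{49}m\theta^8\qquad\text{if }2^{13}\theta^2\sqrt m\le1 .
\]
Now integrate, using \eqref{Eq-dB}.
\end{proof}

The model $\bZ^{(N)}$ may mix many orbits, so Proposition \ref{P-above} does not apply to it directly. The approximate commutation with $Z_0$ forces the choice of orbit to carry little information.

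\begin{lemma}\label{L-mix}
For each $\varepsilon>0$ there is $c'_\varepsilon>0$ such that, for all sufficiently large $m$,
\[
\liminf_NH_N(t)\ge c'_\varepsilon me^{-t}\qquad(\varepsilon\le t\le\log m-\varepsilon).
\]
\end{lemma}
\begin{proof}
Choose measurably an orthonormal eigenbasis of $Z_0^{(N)}$, with eigenvalues $x_1\le\cdots\le x_N$. Let $\bA$ be the $m$-tuple $(Z_1^{(N)},\dots,Z_m^{(N)})$ written in that basis. By invariance, the last $m$ entries of $\bZ^{(N)}(t)$ are distributed as $\by=aU\bA U^*+b\bS^{(N)}$, with an independent Haar unitary $U$. Let $\mu_\bA$ be the conditional law of $\by$ given $\bA$. Writing $\mathcal I$ for Shannon's mutual information, we have
\begin{equation}\label{Eq-chain}
N^2H_N(t)\ge\E\,D(\mu_\bA\Vert\gamma_N)-\mathcal I(\bA;\by).
\end{equation}
Every subsequence has a further subsequence along which the moments of $\bA$ converge almost surely. So Proposition \ref{P-above}, Talagrand's inequality and Fatou's lemma give
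\begin{equation}\label{Eq-orbit}
\liminf_NN^{-2}\,\E\,D(\mu_\bA\Vert\gamma_N)\ge\tfrac12c_\varepsilon^2me^{-t}.
\end{equation}

Put $k=m^{5/4}$. Let $\Pi$ be the orthogonal projection onto the $m$-tuples whose $(p,q)$ entries vanish for $|p-q|\ge N/k$. Its rank is at most $mN(2N/k+1)$. The empirical distribution function of the $x_p$ converges uniformly, in probability, to that of the semicircle law, whose density is at most $1/\pi$. So with probability tending to one, $|p-q|\ge N/k$ implies $|x_p-x_q|\ge1/k$. By \eqref{Eq-moments} at $t=0$, we have $\Vert[Z_j,Z_0]\Vert_2^2=2-2e^{-2t_0}\le4m^{-3}$. Consequently
\[
\limsup_N\E\Vert\bA-\Pi\bA\Vert_2^2\le k^2\sum_{j\ge1}\Vert[Z_j,Z_0]\Vert_2^2\le4\sqrt m .
\]

Next, $\mathcal I(\bA;\by)\le\mathcal I(\bA;\by,U)=\mathcal I(\bA;\theta\bA+\bS^{(N)})$. The last quantity is at most the expected relative entropy of the conditional law of $\theta\bA+\bS^{(N)}$ given $\bA$, with respect to any fixed probability measure. Take the centered Gaussian with variance $(1+m)N^{-2}$ on the range of $\Pi$ and $N^{-2}$ on its kernel. This gives
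\[
\mathcal I(\bA;\by)\le\frac{\operatorname{rank}\Pi}2\log(1+m)+\frac{N^2\theta^2}2\Big(\frac{\E\Vert\bA\Vert_2^2}{1+m}+\E\Vert\bA-\Pi\bA\Vert_2^2\Big),
\]
and hence
\[
\limsup_NN^{-2}\mathcal I(\bA;\by)\le m^{-1/4}\log(1+m)+3\theta^2\sqrt m .
\]
In our range $me^{-t}\ge1$ and $\theta^2\le e^{-t}/(1-e^{-\varepsilon})$. So the right-hand side is at most $\frac14c_\varepsilon^2me^{-t}$ once $m$ is large in terms of $\varepsilon$. Combine this with \eqref{Eq-chain} and \eqref{Eq-orbit}.
\end{proof}

We can now answer Jekel's question.

\begin{theorem}\label{T-main}
For each $\varepsilon>0$ there are $C_\varepsilon$ and $m(\varepsilon)$, and there is a universal constant $C$, such that every model as in Definition \ref{D-Jekel} satisfies the following{\rm:}
\begin{itemize}
\item[(1)] If $m\ge m(\varepsilon)$ and $0<t\le\log m-\varepsilon$, then
\[
C_\varepsilon^{-1}\sqrt m\,e^{-t/2}\le\liminf_Nd_N(t)\le\limsup_Nd_N(t)\le2\sqrt m\,e^{-t/2}.
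\]
\item[(2)] If $m\ge m(\varepsilon)$ and $t\ge\log m+\varepsilon$, then
\[
\limsup_Nd_N(t)\le C_\varepsilon m^{1/4}e^{-t/2}.
\]
\item[(3)] If $t\ge\log m+C$, then
\[
C^{-1}\sqrt m\,e^{-2t}\le\liminf_Nd_N(t)\le\limsup_Nd_N(t)\le C\sqrt m\,e^{-2t}.
\]
\item[(4)] If $m\ge m(\varepsilon)$, then $\log m-\varepsilon\le t_c\le\log m+C$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) For the lower bound, use the first inequality of \eqref{Eq-Tal} with $\delta=\varepsilon/2$ and apply Lemma \ref{L-mix}, with $\varepsilon/2$, at time $t+\varepsilon/2$. For the upper bound, couple $a\bZ^{(N)}+b\bS^{(N)}$ with $\bS^{(N)}$. The mean square distance tends to $(m+1)(a^2+(1-b)^2)\le4ma^2$.

(2) We have $\Vert\sum_{j=0}^mZ_j^2\Vert_\infty\le(1+\sqrt m)^2+4$. By Remark \ref{R-cut} we may assume that the radius is $\sigma=3+\sqrt m$. Then $\theta^2\sigma^2\le e^{-\varepsilon/2}$ for large $m$. Apply Proposition \ref{P-below} with $n=m+1$ and $\Sigma=\sqrt{m+1}$, and note that $\sqrt{m+1}\,e^{-t}\le2e^{-t/2}$.

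(3) The model has radius $3\sqrt{m+1}$, so Theorem \ref{T-crit} applies if $C$ is large enough. Together with \eqref{Eq-Tal} it gives $\limsup_Nd_N(t)^2\le2H(t)$. The upper bound now follows from Lemma \ref{L-free}.

For the lower bound, let $(\by,\mathbf s)$ be any coupling of $\mu_{N,t}$ and $\gamma_N$, and put $\mathbf h=\by-\mathbf s$ and $F(\by)=\sum_{j\ge1}\tr(y_jy_0y_jy_0)$. By \eqref{Eq-moments}, $F(\by)\to m\lambda^2$ and $F(\mathbf s)\to0$ in probability. Since $\lambda\le1/m$, \eqref{Eq-moments} also gives $\Vert\sum_{j\ge1}Y_jY_0Y_j\Vert_2^2\le64m+m^2\lambda^3\le65m$. So with probability tending to one, all $y_j$ and $s_j$ have norm at most $6$, and
\[
F(\by)-F(\mathbf s)\ge\tfrac12m\lambda^2,\qquad\Big\Vert\sum_{j\ge1}y_jy_0y_j\Big\Vert_2\le9\sqrt m .
\]
On this event, for a universal constant $C_1$,
\begin{align*}
F(\by)-F(\mathbf s)&=\sum_{j\ge1}\tr\big(h_js_0(y_j+s_j)s_0\big)+\sum_{j\ge1}\tr\big(h_0y_j(2y_0-h_0)y_j\big)\\
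&\le C_1\big(\sqrt m\,\Vert\mathbf h\Vert_2+m\Vert\mathbf h\Vert_2^2\big).
\end{align*}
Thus $\Vert\mathbf h\Vert_2$ is at least a universal positive multiple of $\min\{\sqrt m\,\lambda^2,\lambda\}=\sqrt m\,\lambda^2$. As $\lambda\ge e^{-1-t}$, this proves (3).

(4) The upper bound is Theorem \ref{T-crit}. At $t=\log m-\varepsilon$, Lemma \ref{L-mix} gives $\liminf_NH_N(t)\ge c'_\varepsilon$, whereas Lemma \ref{L-free} gives $H(t)=O(e^{4\varepsilon}m^{-3})$. For large $m$ these differ, so $t\le t_c$ by Proposition \ref{P-single} (2).
\end{proof}

\begin{remark} {\rm
Invariance cannot be dropped from the theorem. For a deterministic model, comparing means gives $\liminf_Nd_N(t)\ge\sqrt{m+1}\,e^{-t/2}$ at all times, and there is no transition. Part (4) shows that the bound on $t_c$ in Theorem \ref{T-crit} is optimal up to an additive constant, even for tuples with identity covariance. Parts (1) and (2) suggest that $t_c-\log m\to0$ as $m\to\infty$, but we have proved only the lower bound.}
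\end{remark}

\section*{Appendix: A Sub-Gaussian Inequality for Haar Unitaries}

We prove that for a Haar unitary $U\in\mathrm U(N)$ and every $h\in M_N$,
\begin{equation}\label{Eq-subG}
\E\exp\big(2N^2\,\mathrm{Re}\langle h,U\rangle\big)\le\exp\big(N^2\Vert h\Vert_2^2\big).\tag{A}
\end{equation}
The law of $U$ is invariant under multiplication by phases, so the left-hand side equals $\sum_k(k!)^{-2}N^{2k}\,\E|\Tr(h^*U)|^{2k}$. It therefore suffices to show that
\[
\E|\Tr(h^*U)|^{2k}\le k!\,N^{-k}\qquad\text{if }\Tr(h^*h)=1 .
\]

Let $\lambda$ run over the partitions of $k$ with at most $N$ rows. Write $f^\lambda$ for the number of standard tableaux, $s_\lambda$ for the Schur polynomial, and $c_\lambda=\prod_{(i,j)\in\lambda}(N+j-i)$. Then $(\Tr\,x)^k=\sum_\lambda f^\lambda s_\lambda(x)$ and $s_\lambda(1^N)=f^\lambda c_\lambda/k!$. If $\alpha$ is the list of eigenvalues of $h^*h$, Schur orthogonality gives
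\[
\E|\Tr(h^*U)|^{2k}=\sum_\lambda(f^\lambda)^2\frac{s_\lambda(\alpha)}{s_\lambda(1^N)}=k!\sum_\lambda\frac{f^\lambda s_\lambda(\alpha)}{c_\lambda}.
\]
The numbers $f^\lambda s_\lambda(\alpha)$ form a probability distribution, the Schur--Weyl distribution of $\alpha$. O'Donnell and Wright \cite[Theorem 1.11]{OW} proved the following. If a probability vector $\alpha$ majorizes a probability vector $\alpha'$, their Schur--Weyl distributions can be coupled so that the first partition always dominates the second.

The function $1/c_\lambda$ decreases in the dominance order, because moving a box to a higher row increases its content $j-i$. Every $\alpha$ majorizes the uniform vector. So the moment is largest when $\alpha$ is uniform, and then it equals $N^{-k}\sum_\lambda(f^\lambda)^2\le N^{-k}k!$. This proves \eqref{Eq-subG}.

\end{document}
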